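# The JKO scheme in rough media: entropy solutions and sharp convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Matthes proved that the JKO scheme for $\frac1m\int_{\mathbb R}a\rho^m$, with $a\in W^{2,\infty}$ and bounded data, converges to a unique entropy solution. We prove convergence to a unique entropy solution in every dimension, for unbounded data, and for general energies $\int F(x,\rho)$ that are merely measurable in $x$. For Hölder weights we prove error estimates without geodesic convexity. For $C^\alpha$ weights on the torus and positive data with regular pressure, the order of convergence is exactly $\min(2\alpha,1)$, up to a logarithm at $\alpha=1/2$.

## 1. Introduction

Let $E(\rho)=\int_\Omega F(x,\rho)\,dx$ and write $F'=\partial_\rho F$. The JKO scheme [JKO]
$$\rho_n=\operatorname*{argmin}_\rho\Big\{E(\rho)+\frac1{2\tau}W_2^2(\rho,\rho_{n-1})\Big\},\qquad \rho^\tau(t)=\rho_{\lceil t/\tau\rceil},\qquad t_n=n\tau,$$
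formally approximates
$$\partial_t\rho=\nabla\cdot(\rho\nabla p),\qquad p=F'(x,\rho).\tag{1}$$
We call $p$ the pressure.

### 1.1 Known results

- Di Francesco and Matthes [DM] treat $\Omega=\mathbb R$ and $F=a\rho^m/m$, with $m>1$, $a\in W^{2,\infty}$, $\inf a>0$ and $\rho_0\in L^\infty$. They prove convergence to a unique entropy solution, in $L^m_{t,x}$ and locally uniformly in time in $W_2$.
- The most general result I know for inhomogeneous energies is due to Jacobs, Kim and Tong [JKT], who proved that the JKO step is an $L^1$ contraction. On bounded smooth domains, for initial pressure bounded above, they obtain subsequential $L^1_{t,x}$ convergence to a weak solution. Under structural conditions they obtain uniqueness and full convergence. They require $\nabla_xF^*$ to be square integrable, where $F^*$ is the Legendre transform in $\rho$. For $a\rho^m$ this means $a\in H^1$, which excludes jumps.
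- Neither paper gives a rate. The error estimates of Ambrosio, Gigli and Savaré [AGS1, Ch. 4] require semiconvexity along generalized geodesics. For the Fokker–Planck energy, this means a semiconvex potential.
- For linear diffusion, [AGS2] gives a qualitative theory with rough reference measures, and [ST] proves convergence in strong norms for smooth potentials.

### 1.2 Setting

Let $\Omega$ be $\mathbb R^d$, $\mathbb T^d$, or a bounded Lipschitz domain, and put $Q_T=(0,T)\times\Omega$. The distance $W_2$ uses the Euclidean or flat metric. Let $\mathcal P$ be the set of probability densities with finite second moment. Test functions need not vanish on $\partial\Omega$, which encodes the no-flux condition. The subscript "loc" refers to bounded subsets of $\Omega$.

Let $I=(p_*,\infty)$ with $p_*\in\{0,-\infty\}$, and with $p_*=0$ if $\Omega=\mathbb R^d$. We assume:

**(H1)** $F(x,r)=\int_0^rF'(x,s)\,ds$, where $F'$ is measurable in $x$ and $F'(x,\cdot):(0,\infty)\to I$ is an increasing homeomorphism. Its inverse is written $\beta(x,k)=\beta_k(x)$. We set $F'(x,0)=p_*$.

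**(H2)** For each bounded $K\subset\Omega$ there are increasing homeomorphisms $b_\pm:I\to(0,\infty)$, integrable near $p_*$, such that $b_-\le\beta(x,\cdot)\le b_+$ for $x\in K$.

**(H3)** There is a continuous $b:I\to(0,\infty)$ such that $\gamma=\beta/b$ is $\frac12$-Hölder in $k$, uniformly for $x$ in bounded sets and $k$ in compact subsets of $I$.

No regularity in $x$ is assumed. Examples, with measurable coefficients, are:

- $F=a(x)\rho^{m(x)}$ with $\log a,\ \log(m-1)\in L^\infty_{loc}$;
- $F=\theta(x)\rho\log\rho+V(x)\rho$ with $\log\theta,\ V\in L^\infty$, if $\Omega\ne\mathbb R^d$.

For $l<k$ in $I$, let $p^{l,k}=(p\vee l)\wedge k$. We say that $\rho(t,x)$ *has a pressure gradient* if $p^{l,k}\in L^2(0,T;H^1_{loc})$ for all $l,k,T$. There is then a unique measurable field $\nabla p$ that vanishes on $\{\rho=0\}$ and satisfies $\nabla p^{l,k}=1_{\{l<p<k\}}\nabla p$. Put
$$J_k=1_{\{p<k\}}\,\rho\nabla p.$$

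**Definition.** Let $\rho\in C([0,\infty);L^1)$ be a curve of probability densities with a pressure gradient.

It is an *entropy solution* if, for all $k\in I$ and $T>0$, we have $\iint_{Q_T\cap\{p<k\}}\rho|\nabla p|^2<\infty$ and
$$\mu_k:=\partial_t(\rho\wedge\beta_k)-\nabla\cdot J_k\ge0\quad\text{in distributions on }(0,\infty)\times\overline\Omega.\tag{2}$$

It is a *weak solution* if $p$ is bounded above, $\iint_{Q_T}\rho|\nabla p|^2<\infty$ for all $T$, and (1) holds in distributions.

For a weak solution, (2) is Kruzhkov's inequality
$$\partial_t|\rho-\beta_k|\le\nabla\cdot\big(\operatorname{sgn}(\rho-\beta_k)\rho\nabla p\big).$$
The stationary states $\beta_k$ replace the constants, as in [AP].

### 1.3 New results

**Theorem A (measurable energies).** Assume (H1)–(H3) and let $\rho_0\in\mathcal P$.

1. There is a unique entropy solution $\rho$ with $\rho(0)=\rho_0$. Any two entropy solutions satisfy $\|\rho(t)-\tilde\rho(t)\|_1\le\|\rho(0)-\tilde\rho(0)\|_1$.
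2. For every $T$, $\ \sup_{t\le T}\|\rho^\tau(t)-\rho(t)\|_1\to0$ as $\tau\to0$.
3. If $p_0=F'(x,\rho_0)$ is bounded above, then $\rho$ is also the unique weak solution, and $\sup_{t\le T}W_2(\rho^\tau(t),\rho(t))\to0$.

For the rates, let $\Omega$ be $\mathbb R^d$ or $\mathbb T^d$, and take
$$F(x,\rho)=w(x)f(u),\qquad u=\rho/w,\qquad P(u)=uf'(u)-f(u),\quad P(0)=0.\tag{3}$$
Here $f\in C([0,\infty))\cap C^3((0,\infty))$, $f(0)=0$, $f''>0$, $f'((0,\infty))=I$, and $uf''(u)$ is bounded near $0$. We assume
$$w\ge\Lambda^{-1},\qquad\|w\|_{C^{0,\alpha}}\le\Lambda,\qquad \rho_0\in\mathcal P,\qquad u_0\le\Lambda.\tag{4}$$
Then (H1)–(H3) hold with $b=(f')^{-1}$.

The energy of [DM] is the case $f=u^m/m$, $w=a^{-1/(m-1)}$. The Fokker–Planck energy is the case $f=u\log u$, $w=e^{-V}$. In the next two theorems, $C$ and $\tau_0>0$ depend only on $d,f,\alpha,\Lambda,T$.

**Theorem B (a rate with vacuum).** Assume (3) and (4) with $0<\alpha<1$. For $\tau\le\tau_0$,
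$$\sup_{t\le T}\|\rho^\tau-\rho\|_{H^{-1}}^2+\iint_{Q_T}(\rho^\tau-\rho)\big(P(u^\tau)-P(u)\big)\le C\tau^\alpha.$$
For $\alpha=1$ the bound is $C\tau|\log\tau|$, and it is $C\tau$ if also $d=1$.

For $f=u^m/m$, the integral controls $\|\rho^\tau-\rho\|_{L^{m+1}(Q_T)}^{m+1}$.

**Theorem C (the sharp order).** Let $\Omega=\mathbb T^d$ and $0<\alpha<1$. Assume (3), (4), $u_0\ge\Lambda^{-1}$ and $\|u_0\|_{C^{1,\alpha}}\le\Lambda$. Put
$$\operatorname{Err}(\tau)=\sup_{t\le T}\|\rho^\tau-\rho\|_{H^{-1}}+\|\rho^\tau-\rho\|_{L^2(Q_T)}.$$

1. For $\tau\le\tau_0$,
$$\operatorname{Err}(\tau)\le C\,r_\alpha(\tau),\qquad r_\alpha(\tau)=\begin{cases}\tau^{2\alpha},&\alpha<1/2,\\ \tau|\log\tau|,&\alpha=1/2,\\ \tau,&\alpha>1/2.\end{cases}$$
2. For every $\alpha<1/2$ there are a fixed $w\in C^\alpha$ and a fixed smooth $u_0>0$ such that $\limsup_{\tau\to0}\tau^{-2\alpha}\operatorname{Err}(\tau)>0$. This holds for every admissible $f$ and all $d$ and $T$.

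A piecewise constant curve cannot approximate a nonconstant continuous curve uniformly with error $o(\tau)$. So the exponent $\min(2\alpha,1)$ is optimal for every $\alpha$. Part 2 also shows that no algebraic rate holds in the generality of Theorem A.

**Comparison and scope.** Under the hypotheses of [DM], Theorem A recovers their convergence statements. Our solution is then theirs, since both are the limit of the same scheme. Relative to [JKT], Theorem A removes all spatial regularity and the bound on the data, allows $\mathbb R^d$, and gives convergence uniformly in time. It does use (H3), which their subsequential result does not need.

To my knowledge, Theorems B and C are the first error estimates for the scheme with merely Hölder coefficients, even for the Fokker–Planck equation. I do not claim that the exponent in Theorem B or the logarithms are optimal.

**Borrowed ideas.** Lemma 1(b) is the contraction principle of [JKT], reproved here for our setting. Section 3 adapts the chain rule of [AL], the doubling of the time variable of [O], and the truncation method of renormalized solutions. The use of $H^{-1}$ monotonicity goes back to Brezis. The lower bound exploits a mismatch between the JKO scheme and homogenization; such a mismatch is established for oscillating metrics in [DGW].

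## 2. One step of the scheme

By (H1) and (H2), $E$ is strictly convex, bounded below and weakly lower semicontinuous on $L^1$. Also $F$ is superlinear, locally uniformly in $x$. The direct method therefore gives, for each $\sigma\in\mathcal P$, a unique minimizer $\rho=\mathcal J\sigma\in\mathcal P$ of $E+W_2^2(\cdot,\sigma)/2\tau$.

**Lemma 1.**

(a) The pressure $p$ of $\rho=\mathcal J\sigma$ is locally Lipschitz. The map $X=\mathrm{id}+\tau\nabla p$ is optimal from $\rho$ to $\sigma$. Moreover, $\rho$-a.e., $\operatorname{dist}(x,X(x))=\tau|\nabla p(x)|$ and
$$p\circ X\ge p+\tfrac\tau2|\nabla p|^2.\tag{5}$$

(b) $\|\mathcal J\sigma_1-\mathcal J\sigma_2\|_1\le\|\sigma_1-\sigma_2\|_1$.

(c) If $\sigma\le\beta_k$, then $\rho\le\beta_k$. If $\sigma\ge\beta_k$, then $\rho\ge\beta_k$.

*Proof.* (a) Let $c=\operatorname{dist}^2/2\tau$ and let $\pi$ be an optimal plan from $\rho$ to $\sigma$. We claim that
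$$p(x)+c(x,y)\le p(z)+c(z,y)\quad\text{for }\pi\otimes dz\text{-a.e. }(x,y,z).\tag{6}$$
Otherwise (6) fails on a bounded set $G$ of positive measure on which $\rho(x)$, $1/\rho(x)$ and $\rho(z)$ are bounded. Put $\nu=1_G\,\pi\otimes dz$. For small $\varepsilon>0$,
$$\pi+\varepsilon\big[(z,y)_\#\nu-(x,y)_\#\nu\big]$$
is a plan with second marginal $\sigma$. Its first marginal is a bounded, compactly supported perturbation of $\rho$. By convexity and monotone convergence, the right derivative of energy plus cost at $\varepsilon=0$ is
$$\int[p(z)+c(z,y)-p(x)-c(x,y)]\,d\nu<0.$$
This contradicts minimality and proves (6).

In particular $p$ is finite a.e. Let $Z$ be its set of approximate continuity points. There is a set $\Gamma\subset Z\times\Omega$ of full $\pi$-measure on which (6) holds for all $z\in Z$. Define
$$q(z)=\sup_{(x,y)\in\Gamma}\{p(x)+c(x,y)-c(z,y)\}.$$
Then $q\le p$ a.e., with equality $\rho$-a.e. Hence $p=q\vee p_*$ a.e.

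The function $q+|z|^2/2\tau$ is convex and finite on $\mathbb R^d$, after lifting in the periodic case. So $q\vee p_*$ is a locally Lipschitz representative of $p$. For $\pi$-a.e. $(x,y)$, the point $x$ minimizes $p+c(\cdot,y)$ over $\overline\Omega$. Differentiating gives $y=x+\tau\nabla p(x)$, where on the torus $y$ is a lift nearest to $x$. Comparing with $z=y$ gives (5).

(b) Let $\rho_i=\mathcal J\sigma_i$. The function $y\mapsto\min(p_i+c(\cdot,y))$ is semiconcave. At its points of differentiability the minimizer $S_i(y)$ is unique. Hence $\rho_i=(S_i)_\#\sigma_i$.

Adding the two minimality inequalities gives $(p_1-p_2)(S_1y)\le(p_1-p_2)(S_2y)$. So the set $U=\{p_1>p_2\}=\{\rho_1>\rho_2\}$ satisfies $S_1^{-1}U\subset S_2^{-1}U$ up to a null set. Therefore
$$\int(\rho_1-\rho_2)_+=\sigma_1(S_1^{-1}U)-\sigma_2(S_2^{-1}U)\le\int(\sigma_1-\sigma_2)_+.$$
Now exchange the indices and add.

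(c) By (5), $\int_{\{p>k\}}\rho\le\int_{\{p>k\}}\sigma$. If $\sigma\le\beta_k$, then $\{p>k\}=\{\rho>\beta_k\}$ must be null. The lower bound follows in the same way from $\int_{\{p<k\}}\sigma\le\int_{\{p<k\}}\rho$. ∎

Write $X_n=\mathrm{id}+\tau\nabla p_n$. Since $(X_n)_\#\rho_n=\rho_{n-1}$,
$$\int\zeta(\rho_n-\rho_{n-1})=-\tau\int\rho_n\nabla p_n\cdot\nabla\zeta-R_n(\zeta),\tag{7}$$
where
$$R_n(\zeta)=\int\big[\zeta\circ X_n-\zeta-\tau\nabla p_n\cdot\nabla\zeta\big]\rho_n.$$
If $p_0\le k_0$, then $E(\rho_0)\le k_0$, and $p_n\le k_0$ for all $n$. Comparing each minimizer with its predecessor then gives
$$\sum_{n\ge1}\tau\int\rho_n|\nabla p_n|^2\le C,\qquad W_2^2(\rho_n,\rho_0)\le Ct_n,\qquad\sum_{n\ge1}|R_n(\zeta)|\le C\tau\|D^2\zeta\|_\infty,\tag{8}$$
with $C=2(E(\rho_0)-\inf E)$.

## 3. Entropy solutions

**Lemma 2 (chain rule inequality).** Let $0\le r\in C([0,T];L^1_{loc})$ satisfy $\partial_tr=\nabla\cdot J+\nu$, where $J\in L^2(0,T;L^2_{loc})$ and $\nu$ is a finite measure on $(0,T)\times\overline\Omega$. Let $G(x,s)\in[-1,1]$ be measurable in $x$, and continuous and nondecreasing in $s$. Let $H(x,s)=\int_{s_0(x)}^sG(x,s')\,ds'$ with $0\le s_0\in L^1_{loc}$.

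If $g=G(x,r)\in L^2(0,T;H^1_{loc})$, then for $0\le\varphi\in C_c^\infty((0,T)\times\overline\Omega)$,
$$-\iint H(x,r)\,\partial_t\varphi+\iint J\cdot\nabla(g\varphi)\le\int\varphi\,d|\nu|.$$

*Proof.* By convexity, $H(r(t))-H(r(t-h))\le g(t)(r(t)-r(t-h))$. For a.e. $t$, approximate $g(t)$ in $H^1_{loc}$ and a.e. by smooth functions bounded by $1$. Multiply them by $\varphi(t)$ and test the equation on $(t-h,t)$. In the limit,
$$\int\varphi(t)\big[H(r(t))-H(r(t-h))\big]\le-\int\nabla(g\varphi)(t)\cdot\!\int_{t-h}^t\!J\,ds+\int_{(t-h,t)\times\overline\Omega}\!\varphi(t,x)\,d|\nu|(s,x).$$
Divide by $h$, integrate in $t$, and let $h\downarrow0$. ∎

For an entropy solution, $\mu_k$ is a nonnegative measure, and $J_k\in L^1(Q_T)$ by Cauchy–Schwarz. Testing with cutoffs increasing to $1$ gives
$$M_k:=\mu_k\big((0,T)\times\overline\Omega\big)=\int\rho(T)\wedge\beta_k-\int\rho(0)\wedge\beta_k.\tag{9}$$
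Thus $M_k\to0$ as $k\downarrow p_*$. By conservation of mass, also $M_k\to0$ as $k\uparrow\infty$.

**Lemma 3.** Every weak solution is an entropy solution, and
$$\iint_{Q_T\cap\{p<k\}}\rho|\nabla p|^2\le C_k:=\int_{p_*}^k\min\Big(1,\int_\Omega\beta_q\Big)dq<\infty.\tag{10}$$

*Proof.* Apply Lemma 2 with $\nu=0$ and
$$G=\frac{(F')^{l,k}-k}{k-l},\qquad H(x,s)=-\frac1{k-l}\int_l^ks\wedge\beta_q\,dq.$$
Since $g\rho\nabla p=-\frac1{k-l}\int_l^kJ_q\,dq$, the result is
$$\iint_{\{l<p<k\}}\varphi\,\rho|\nabla p|^2\le\int_l^k\langle\mu_q,\varphi\rangle\,dq.$$
The function $q\mapsto\langle\mu_q,\varphi\rangle$ is left continuous. Dividing by $k-l$ and letting $l\uparrow k$ gives $\mu_k\ge0$. Letting instead $\varphi\uparrow1_{Q_T}$ and $l\downarrow p_*$, and using (9), gives (10). The constant $C_k$ is finite by (H2). ∎

**Lemma 4.** Two entropy solutions satisfy $\|\rho_1(T)-\rho_2(T)\|_1\le\|\rho_1(0)-\rho_2(0)\|_1$.

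*Proof.* Fix $l<k$ and a primitive $B$ of $b$. Put
$$r_i=\beta(x,p_i^{l,k}),\qquad\theta_i=B(p_i^{l,k}),\qquad\gamma_i=\gamma(x,p_i^{l,k}).$$
Since $r_i=\rho_i\wedge\beta_k-\rho_i\wedge\beta_l+\beta_l$, we have
$$\partial_tr_i=\nabla\cdot Y_i+\nu_i,\qquad Y_i=J_{i,k}-J_{i,l}=\gamma_i\nabla\theta_i,\qquad\nu_i=\mu_{i,k}-\mu_{i,l}.$$
Here $Y_i\in L^1(Q_T)\cap L^2(0,T;L^2_{loc})$. Let $M$ be the sum of the total variations of $\nu_1$ and $\nu_2$ on $(0,T)\times\overline\Omega$.

Evaluate the first solution at $(t,x)$ and the second at $(s,x)$. Put $z=\theta_1-\theta_2$ and $S_\varepsilon(z)=(-1)\vee(z/\varepsilon)\wedge1$. Take $\varphi=\xi(t)\eta_h(t-s)\zeta(x)$, where $0\le\xi,\zeta\le1$ are cutoffs and $\eta_h$ is a narrow mollifier.

For a.e. fixed $s$, apply Lemma 2 to $r_1$ with
$$G(x,\cdot)=S_\varepsilon\big(B(F'(x,\cdot)^{l,k})-\theta_2(s,x)\big),\qquad s_0=r_2(s).$$
Do the same with the roles exchanged, integrate in the remaining time variable, and add. This gives
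$$-\iiint(H_1^\varepsilon\partial_t\varphi+H_2^\varepsilon\partial_s\varphi)+\iiint(Y_1-Y_2)\cdot\nabla\big(S_\varepsilon(z)\varphi\big)\le M,$$
where $H_i^\varepsilon\uparrow|r_1-r_2|$ as $\varepsilon\downarrow0$.

On the support of $\zeta$, (H2) and (H3) give $\gamma_1\ge c>0$ and $|\gamma_1-\gamma_2|^2\le C|z|$. Hence
$$(Y_1-Y_2)\cdot\nabla z=\gamma_1|\nabla z|^2+(\gamma_1-\gamma_2)\nabla\theta_2\cdot\nabla z\ge-C|z||\nabla\theta_2|^2.$$
The term containing $S_\varepsilon'$ is therefore at least $-C\iiint1_{\{0<|z|<\varepsilon\}}|\nabla\theta_2|^2\varphi$, which tends to $0$. We obtain
$$-\iiint|r_1-r_2|\,\xi'\eta_h\zeta\le M+\|\nabla\zeta\|_\infty\big(\|Y_1\|_1+\|Y_2\|_1\big).$$
Note that $|r_1-r_2|\le|\rho_1-\rho_2|$. Let $\zeta\to1$, then $h\to0$, then $\xi\to1_{(0,T)}$. This gives
$$\|r_1(T)-r_2(T)\|_1\le\|\rho_1(0)-\rho_2(0)\|_1+M.$$
Finally let $l\downarrow p_*$ and $k\uparrow\infty$. Then $M\to0$ by (9). ∎

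**Lemma 5 (closure).** Let $\rho^i\to\rho$ in $L^1(Q_T)$. Suppose that the $\rho^i$ have pressure gradients and that $\iint_{Q_T\cap\{p^i<k\}}\rho^i|\nabla p^i|^2\le C'_k$ for each $k$. Then $\rho$ has a pressure gradient on $Q_T$ and satisfies the same bounds, and $J_k^i\to J_k$ in distributions.

*Proof.* We may assume a.e. convergence. Then $(p^i)^{l,k}$ and $r^i=\beta(x,(p^i)^{l,k})$ converge a.e. and are locally bounded. By (H2), $\nabla(p^i)^{l,k}$ is bounded in $L^2(0,T;L^2_{loc})$, so it converges weakly to $\nabla p^{l,k}$.

Consequently $\sqrt{r^i}\,\nabla(p^i)^{l,k}$ and $r^i\nabla(p^i)^{l,k}=J^i_k-J^i_l$ converge weakly to the corresponding quantities for $\rho$. The bounds follow by lower semicontinuity and $l\downarrow p_*$. Finally,
$$\limsup_i\|J^i_l\|_1^2\le C'_k\iint\rho\wedge\beta_l\longrightarrow0\quad\text{as }l\downarrow p_*,$$
and the same bound holds for $J_l$. ∎

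## 4. Proof of Theorem A

Uniqueness and contraction follow from Lemmas 3 and 4. Note that the data with $p_0\in L^\infty$ are $L^1$-dense in $\mathcal P$, by (H2).

**Step 1: equicontinuity.** Let $\omega(h)=\sup\|\rho_n-\rho_0\|_1$, where the supremum runs over all $n$ and $\tau$ with $n\tau\le h$. We claim that $\omega(0+)=0$. By density and Lemma 1(b), we may assume $p_0\in L^\infty$.

Take any sequence of iterates $\sigma_i$ with $n_i\tau_i\to0$. It is locally bounded and converges to $\rho_0$ in $W_2$, hence weakly in $L^1$. Since $E(\sigma_i)\le E(\rho_0)$,
$$\int\big[F(x,\sigma_i)-F(x,\rho_0)-p_0(\sigma_i-\rho_0)\big]\le-\int p_0(\sigma_i-\rho_0)\to0.$$
The integrand is nonnegative. By strict convexity a subsequence converges to $\rho_0$ a.e., hence in $L^1$ by Scheffé's lemma. This proves the claim. Lemma 1(b) now gives
$$\|\rho^\tau(t)-\rho^\tau(s)\|_1\le\omega(|t-s|+\tau).\tag{11}$$

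**Step 2: data with $p_0\le k_0$.** Let $\mathcal K_L$ be the set of $\sigma\in\mathcal P$ with locally Lipschitz pressure $p\le k_0$ and $\int\sigma(|x|^2+|\nabla p|^2)\le L$.

This set is relatively compact in $L^1$. Indeed, by Rellich's theorem and a diagonal argument, any sequence has a subsequence along which $p\vee l$ converges a.e. for every $l\in I$. Then $\sigma$ converges a.e. Local boundedness and tightness give convergence in $L^1$.

Let $t\le T$ and $\tau\le h\le1$. By (8) and (11), $\rho^\tau(t)$ lies within $\omega(2h)$ of $\mathcal K_{C/h}$. By Arzelà–Ascoli, every sequence $\tau\to0$ has a subsequence along which $\rho^\tau$ converges in $L^1$, locally uniformly in time, to a continuous curve $\rho$.

By (7), (8) and Lemma 5, $\rho$ is a weak solution. It is unique, so the whole family converges.

**Step 3: general data.** Approximate $\rho_0$ in $L^1$ by data $\rho_0^i$ as in Step 2. By Lemma 4, their solutions converge in $L^1$, uniformly in time, to a curve $\rho$. The bound (10) does not depend on the datum, so Lemma 5 shows that $\rho$ is an entropy solution. The two contraction properties give
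$$\limsup_{\tau\to0}\ \sup_{t\le T}\|\rho^\tau-\rho\|_1\le2\|\rho_0-\rho_0^i\|_1\to0.$$

**Step 4: convergence in $W_2$.** Only $\Omega=\mathbb R^d$ needs an argument. There $F\ge0$ and $0\le p_n\le k_0$. Take $0\le\chi\le1$ with $\chi=0$ on $B_R$, $\chi=1$ outside $B_{2R}$, and $|\nabla\chi|\le1/R$. By convexity and (5),
$$\begin{aligned}\int\chi\,[F(x,\rho_{n-1})-F(x,\rho_n)]&\ge\int\big[(\chi p_n)\circ X_n-\chi p_n\big]\rho_n\\&\ge\frac\tau2\int\chi\rho_n|\nabla p_n|^2-\frac{k_0\tau}R\int\rho_n|\nabla p_n|.\end{aligned}$$
Summing over $t_n\le T+1$ gives
$$\sum\tau\int_{|x|>2R}\rho_n|\nabla p_n|^2\le\epsilon_R,$$
where $\epsilon_R\to0$ as $R\to\infty$, uniformly in $\tau$.

The function $\zeta=(|x|-2R)_+^2$ is convex, so $R_n(\zeta)\ge0$. Then (7), (8) and Cauchy–Schwarz give $\int\zeta\rho_n\le\int\zeta\rho_0+C\sqrt{\epsilon_R}$. Thus the second moments are uniformly integrable, and uniform convergence in $L^1$ implies uniform convergence in $W_2$. ∎

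## 5. Proof of Theorem B

From now on we assume (3) and (4), and take $\tau\le1/2$ and $N=\lceil T/\tau\rceil$.

By Lemma 1(c), $u_n\le\Lambda$ and $u\le\Lambda$. The function $P$ is increasing and Lipschitz on $[0,\Lambda]$, and $P(u)=\int_{p_*}^pb$. Truncating $p$ shows that $\rho\nabla p=w\nabla P(u)$, and the same holds for $\rho_n$. By (8) and Lemma 5, both $P(u^\tau)$ and $P(u)$ are bounded in $L^2(0,t_N;H^1)$. Hence $\partial_t\rho$ is bounded in $L^2(0,t_N;H^{-1})$.

Let $e_n=\rho_n-\rho(t_n)$, and let $\phi_n\in H^1$ solve
$$w\phi_n-\nabla\cdot(w\nabla\phi_n)=e_n.\tag{12}$$
The formula $\|e_n\|_*^2=\int e_n\phi_n$ defines a Hilbert norm equivalent to that of $H^{-1}$. For $t\in(t_{n-1},t_n]$, put
$$\Pi=P(u^\tau)-P(u),\qquad z=\rho(t_n)-\rho(t),\qquad\mathcal D=\int(\rho^\tau-\rho)\,\Pi\ge c\|\Pi\|_2^2.$$

We have $\|e_n\|_\infty\le C$. The maximum principle and the interior Schauder estimate for divergence-form equations [GT, §8.11] therefore give $\|\phi_n\|_{C^{1,\alpha}}\le C$ when $\alpha<1$. For Lipschitz $w$, this holds with every exponent below $1$.

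Test (7) and (1) with $\phi_n$, subtract, and use (12):
$$\int(e_n-e_{n-1})\phi_n=-\int_{t_{n-1}}^{t_n}\!\!\int\Pi\,(e_n-w\phi_n)-R_n(\phi_n).$$
The left side is at least $\frac12(\|e_n\|_*^2-\|e_{n-1}\|_*^2)$. On the right, $e_n=\rho^\tau-\rho+z$ and $|\int w\Pi\phi_n|\le\frac12\mathcal D+C\|e_n\|_*^2$. For small $\tau$, the discrete Gronwall inequality gives
$$\max_{n\le N}\|e_n\|_*^2+\int_0^{t_N}\mathcal D\le C\int_0^{t_N}\Big|\int\Pi z\Big|\,dt+C\sum_{n\le N}|R_n(\phi_n)|.\tag{13}$$

Since $\|z\|_{L^2H^{-1}}\le\tau\|\partial_t\rho\|_{L^2H^{-1}}$, the first term on the right is at most $C\tau$. For $\alpha<1$,
$$|R_n(\phi_n)|\le C\tau^{1+\alpha}\int\rho_n|\nabla p_n|^{1+\alpha}\le C\tau^{1+\alpha}\int\rho_n(1+|\nabla p_n|^2).$$
By (8), these terms sum to at most $C\tau^\alpha$.

If $\alpha=1$, then (12) shows that $\Delta\phi_n$ is bounded. So $\nabla\phi_n$ has modulus of continuity $Cs(1+\log_+(1/s))$, and it is Lipschitz if $d=1$. Since $s^2\log_+(1/s)\le1$, we get
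$$|R_n(\phi_n)|\le C\tau^2|\log\tau|\int\rho_n(1+|\nabla p_n|^2),$$
without the logarithm if $d=1$.

Finally, $\|z(t)\|_{H^{-1}}^2\le C\tau$, which extends the estimate from the times $t_n$ to all times. ∎

## 6. Regularity of the scheme, uniformly in $\tau$

In this section we assume the hypotheses of Theorem C. By Lemma 1(c), $\Lambda^{-1}\le u_n,u\le\Lambda$.

**Proposition 6.** For $\tau\le\tau_0$ and $1\le n\le N$,
$$\|u_n\|_{C^{1,\alpha}}+\tau\|p_n\|_{C^{2,\alpha}}\le C,\qquad DX_n\ge C^{-1}\mathrm{Id}.$$

The idea is to rewrite a JKO step exactly as an implicit Euler step with a modified diffusion matrix. We use two classical results.

**(R1)** (Caffarelli's theory on the torus: [C], [CE]; see also [MBNW, §2.2].) Let $0<\delta<1$. Let $\sigma_0,\sigma_1$ be probability densities on $\mathbb T^d$ with $\sigma_i\ge1/K$ and $\|\sigma_i\|_{C^\delta}\le K$. The optimal map from $\sigma_0$ to $\sigma_1$ is unique and has the form $X=\mathrm{id}+\nabla\psi$ with $\psi$ periodic. It satisfies $DX\ge0$ and $\|\nabla\psi\|_{C^{1,\delta}}\le C(K,\delta,d)$.

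The Jacobian equation $\sigma_0=\sigma_1(X)\det DX$ then gives $DX\ge C^{-1}\mathrm{Id}$.

**(R2)** (De Giorgi–Nash: [LSU, Ch. III, §10].) Let $v$ be a bounded weak solution of $\partial_tv=\nabla\cdot(A\nabla v)$ on $\mathbb T^d$. Suppose that $A$ is bounded, measurable and uniformly elliptic, and that $v(0)$ is Lipschitz. Then $v$ is Hölder continuous up to $t=0$, with exponent and norm depending only on these bounds and $d$.

We write $\Delta_j$, $j\ge0$, for the Littlewood–Paley blocks, with $\Delta_0$ the low-frequency block. Recall that $\|v\|_{C^{1,\delta}}\simeq\sup_j2^{j(1+\delta)}\|\Delta_jv\|_\infty$.

**Lemma 7 (discrete Schauder estimate).** Let $0<\delta<1$. Let $A_n$ be symmetric matrix fields with $A_n\ge K^{-1}\mathrm{Id}$ and $\|A_n\|_{C^\delta}\le K$. Suppose that $v_n\in C^1(\mathbb T^d)$ and $v_n-v_{n-1}=\tau\nabla\cdot(A_n\nabla v_n)$ for $1\le n\le N$. Then
$$\max_n\|v_n\|_{C^{1,\delta}}\le C(K,\delta,d)\big(\|v_0\|_{C^{1,\delta}}+\max_n\|v_n\|_\infty\big).$$

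*Proof.* Regard all functions as periodic on $\mathbb R^d$, and fix $x_0$. Put
$$\mathcal R_k=\big(1-\tau\nabla\cdot A_k(x_0)\nabla\big)^{-1},\qquad h_k=(A_k-A_k(x_0))\nabla v_k.$$
Then $|h_k(y)|\le K|y-x_0|^\delta\|\nabla v_k\|_\infty$, and
$$v_n=\mathcal R_n\cdots\mathcal R_1v_0+\tau\sum_{k=1}^n\mathcal R_n\cdots\mathcal R_k\nabla\cdot h_k.\tag{14}$$

Fix $j\ge1$, put $\kappa=\tau4^j$, and rescale frequencies by $2^j$. On the resulting fixed annulus, the symbol of each $\mathcal R_k$ is at most $(1+c\kappa)^{-1}$. Its derivatives of orders $1$ to $d+2$ are at most $C(\kappa\wedge1)(1+c\kappa)^{-1}$. By Leibniz' rule, a product of $L$ such symbols has $C^{d+2}$ norm at most $Ca_L$, where
$$a_L=\big(1+L(\kappa\wedge1)\big)^{d+2}(1+c\kappa)^{-L}.$$
Considering $\kappa\le1$ and $\kappa>1$ separately gives $\sup_La_L\le C$ and $\sum_{L\ge1}a_L\le C/\kappa$.

Let $\mathcal G$ be the convolution kernel of $\Delta_j\mathcal R_n\cdots\mathcal R_k$, and let $L=n-k+1$. The symbol bounds give
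$$|\mathcal G(y)|+2^{-j}|\nabla\mathcal G(y)|\le Ca_L2^{jd}(1+2^j|y|)^{-d-2}.$$
Hence $\|\mathcal G\|_1\le C$ and $\int|\nabla\mathcal G||y|^\delta\,dy\le Ca_L2^{j(1-\delta)}$.

Apply $\Delta_j$ to (14) and evaluate at $x_0$. Only the blocks of $v_0$ adjacent to $j$ contribute to the first term, and $\tau/\kappa=4^{-j}$. So
$$|\Delta_jv_n(x_0)|\le C2^{-j(1+\delta)}\big(\|v_0\|_{C^{1,\delta}}+\max_k\|\nabla v_k\|_\infty\big).$$
Since $x_0$ is arbitrary, $v_n\in C^{1,\delta}$. The interpolation inequality $\|\nabla v\|_\infty\le\varepsilon\|v\|_{C^{1,\delta}}+C_\varepsilon\|v\|_\infty$ absorbs the last term. ∎

Let $\bar w=\int w$, and let $\Phi$ be the optimal map from $w/\bar w$ to $1$. By (R1), $\Phi$ is a $C^{1,\alpha}$ diffeomorphism with $\det D\Phi=w/\bar w$. The substitution $v=u\circ\Phi^{-1}$ transforms the operator $w^{-1}\nabla\cdot(A\nabla u)$, in weak form, into $\nabla\cdot(\tilde A\nabla v)$, where
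$$\tilde A=\big(w^{-1}D\Phi\,A\,D\Phi^{\mathsf T}\big)\circ\Phi^{-1}.\tag{15}$$

**Lemma 8.** Let $0<\delta\le\alpha$, and suppose $\max_{n\le N}\|u_n\|_{C^\delta}\le K$. Then the estimates of Proposition 6 hold with $\delta$ in place of $\alpha$. The constant may depend on $K$ and $\delta$, but not on $\tau$.

*Proof.* By Lemma 1(a) and (R1), we have $\tau\|p_n\|_{C^{2,\delta}}\le C$, $DX_n\ge C^{-1}\mathrm{Id}$, and $\rho_n=\rho_{n-1}(X_n)\det DX_n$.

Put $X_n^s=\mathrm{id}+s\tau\nabla p_n$. For smooth $g$ and smooth $p_n$, the Piola identity gives
$$\partial_s\big[g(X_n^s)\det DX_n^s\big]=\tau\nabla\cdot\big(g(X_n^s)\operatorname{cof}(DX_n^s)\nabla p_n\big).$$
Integrate over $s\in[0,1]$. By approximation, the integrated identity holds in distributions for continuous $g$ and $p_n\in C^2$. Taking $g=\rho_{n-1}$ yields
$$w(u_n-u_{n-1})=\tau\nabla\cdot(A_n\nabla u_n),\qquad A_n=f''(u_n)\int_0^1\rho_{n-1}(X_n^s)\operatorname{cof}(DX_n^s)\,ds.$$
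Since $DX_n^s=(1-s)\mathrm{Id}+sDX_n$, the matrices $A_n$ are symmetric, uniformly elliptic and bounded in $C^\delta$. Also $u_n=b(p_n)\in C^1$. Now apply (15) and Lemma 7. ∎

*Proof of Proposition 6.* We use a continuity argument in the datum. For $\lambda\in[0,1]$, let $u_0^\lambda=\lambda u_0+(1-\lambda)/\bar w$. These data satisfy the same hypotheses as $u_0$.

The corresponding solutions satisfy $w\partial_tu^\lambda=\nabla\cdot(wP'(u^\lambda)\nabla u^\lambda)$. By (15) and (R2), there are $\delta\in(0,\alpha/2]$ and $K_0$ such that
$$\|u^\lambda(t)\|_{C^\delta}+\|u^\lambda(t)\|_{C^{2\delta}}\le K_0\qquad(t\le T+1,\ 0\le\lambda\le1).$$

Fix $\tau$ and put $\mathcal N(\lambda)=\max_{n\le N}\|u_n^\lambda\|_{C^\delta}$. The iterates depend continuously on $\lambda$ in $L^1$. For fixed $\tau$ they are equi-Lipschitz, because $\tau|\nabla p^\lambda_n|\le\operatorname{diam}\mathbb T^d$ for $n\ge1$. Hence $\mathcal N$ is continuous. Also $\mathcal N(0)\le K_0$, since the constant datum is stationary by Lemma 1(c).

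Suppose $\mathcal N(\lambda)\le K_0+2$. By Lemma 8, the functions $w(u_n^\lambda-u^\lambda(t_n))$ are bounded in $C^{2\delta}$, independently of $n,\tau,\lambda$. By Theorem B, they are $O(\tau^{\alpha/2})$ in $H^{-1}$. The compact embedding $C^{2\delta}\subset C^\delta$ gives
$$\|v\|_{C^\delta}\le\varepsilon\|v\|_{C^{2\delta}}+C_\varepsilon\|v\|_{H^{-1}}.$$
So $\mathcal N(\lambda)\le K_0+1$ if $\tau\le\tau_0$, with $\tau_0$ independent of $\lambda$.

By continuity, $\mathcal N(1)\le K_0+1$. Lemma 8 now bounds $u_n$ in $C^{1,\delta}$, hence in $C^\alpha$. A second application of Lemma 8, with exponent $\alpha$, completes the proof. ∎

## 7. Proof of the upper bound in Theorem C

We sharpen the estimates of both terms on the right of (13). Now $\mathcal D\simeq\|\Pi\|_2^2\simeq\|\rho^\tau-\rho\|_2^2$.

**Time regularity.** For $e$ of mean zero, put $|e|_\circ^2=\int w|\nabla\phi|^2$, where $-\nabla\cdot(w\nabla\phi)=e$. By monotonicity of $P$,
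$$\tfrac12\tfrac d{dt}|\rho-\rho_0|_\circ^2=-\int(\rho-\rho_0)P(u)\le-\int(\rho-\rho_0)P(u_0)\le C|\rho-\rho_0|_\circ.$$
Hence $|\rho(h)-\rho_0|_\circ\le Ch$. In the same way,
$$\tfrac12\tfrac d{dt}|\rho(t+h)-\rho(t)|_\circ^2\le-c\|\rho(t+h)-\rho(t)\|_2^2.$$
So $\rho$ is Lipschitz with values in $H^{-1}$, and $\|\partial_t\rho\|_{L^2L^2}\le C$. Therefore
$$\|z\|_{L^\infty H^{-1}}+\|z\|_{L^2L^2}\le C\tau.\tag{16}$$

**The remainder.** Taylor's formula gives $R_n(\phi)=\tau\int Y_n\cdot\nabla\phi$, where
$$Y_n=\int_0^1(X_n^s)_\#(\rho_n\nabla p_n)\,ds-\rho_n\nabla p_n.$$
Push-forwards are taken componentwise. Testing with a smooth vector field and applying Taylor's formula again gives
$$Y_n=-\tau\nabla\cdot Z_n,\qquad Z_n=\int_0^1(1-s)\,(X_n^s)_\#(\rho_n\nabla p_n\otimes\nabla p_n)\,ds.$$
We have $(X_n^s)_\#g=(g/\det DX_n^s)\circ(X_n^s)^{-1}$. So Proposition 6 bounds both $Y_n$ and $Z_n$ in $C^\alpha$. Consequently
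$$\|\Delta_jY_n\|_2\le C2^{-j\alpha}\min(1,\tau2^j).$$

The test function supplies a second factor $2^{-j\alpha}$. Let $\delta_hv=v(\cdot+h)-v$ for $|h|\le1$. Then $\delta_h\phi_n$ solves (12) with weight $w(\cdot+h)$ and right side
$$\delta_he_n-\phi_n\delta_hw+\nabla\cdot(\delta_hw\,\nabla\phi_n).$$
This has $H^{-1}$ norm at most $C|h|^\alpha\|e_n\|_2$. Hence $\|\delta_h\nabla\phi_n\|_2\le C|h|^\alpha\|e_n\|_2$, and so $\|\Delta_j\nabla\phi_n\|_2\le C2^{-j\alpha}\|e_n\|_2$. Almost orthogonality of the blocks gives
$$|R_n(\phi_n)|\le C\tau\|e_n\|_2\sum_{j\ge0}2^{-2j\alpha}\min(1,\tau2^j)\le C\tau\,r_\alpha(\tau)\|e_n\|_2.$$

**Conclusion.** Let $\mathcal E=\|\rho^\tau-\rho\|_{L^2(Q_{t_N})}$. Since $e_n=\rho^\tau-\rho+z$, the last estimate together with (13) and (16) gives
$$\max_n\|e_n\|_*^2+c\,\mathcal E^2\le C\tau\mathcal E+Cr_\alpha(\tau)(\mathcal E+\tau).$$
Young's inequality and (16) prove part 1. ∎

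## 8. Proof of the lower bound in Theorem C

When $w$ oscillates on a scale much smaller than $\tau$, the equation responds to its harmonic mean and the scheme to its arithmetic mean. We quantify this difference.

Let $\alpha<1/2$ and $N_i=2^{i!}$. Choose $i_0\ge2$ with $\sum_{i\ge i_0}N_i^{-\alpha}\le\frac12$, and set
$$w=1+\sum_{i\ge i_0}N_i^{-\alpha}\cos(2\pi N_ix_1),\qquad u_0=1+\tfrac12\cos2\pi x_1.$$
The series is lacunary, so $w\in C^\alpha$. Moreover $\frac12\le w\le\frac32$, $\int wu_0=1$, and $w$ has period $\frac12$ in $x_1$.

**Choice of a test function.** Call $\chi(x_1)$ *antiperiodic* if $\chi(x_1+\frac12)=-\chi(x_1)$. Then $\mathcal I\chi=\int_0^{x_1}\chi$ is a function on the torus. For smooth antiperiodic $\chi$, testing (1) with $\mathcal I(\chi/w)$ gives
$$\int\mathcal I(\chi/w)\,(\rho(t)-\rho_0)=\int_0^t\!\!\int P(u)\chi'.\tag{17}$$

For $\chi_0=\sin2\pi x_1$ we have $\int P(u_0)\chi_0'>0$, since $P$ is strictly increasing. So with $\chi=\chi_0$, both sides of (17) are positive at some time $t_*\in(0,T)$. Fix a smooth antiperiodic $\chi$ so close to $w^2\chi_0$ in the uniform norm that
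$$c_*:=\int\mathcal I(\chi/w^3)\,(\rho(t_*)-\rho_0)>0.$$

**Choice of scales.** Fix $L\ge1$, to be chosen below. Put $\varepsilon=1/N_i$, $\tau=L\varepsilon$ and $n_*=\lfloor t_*/\tau\rfloor$, and let $i\to\infty$. Constants $C$ and $O(\cdot)$ are independent of $i$ and $L$. The terms $o(\cdot)$ are taken at fixed $L$.

Let $W$ be the partial sum defining $w$ over the indices below $i$, including the constant term. Then
$$w-W=\varepsilon^\alpha\cos(2\pi x_1/\varepsilon)+O(\varepsilon),\qquad\|1/W\|_{C^2}\le CN_{i-1}^2=C\varepsilon^{-2/i}.$$
Since $\alpha<1/2$, we have $\varepsilon^{1-2/i}=o(\varepsilon^{2\alpha})$. Expanding,
$$\frac1w-\frac1W=-\frac{\varepsilon^\alpha\cos(2\pi x_1/\varepsilon)}{W^2}+\frac{\varepsilon^{2\alpha}\big(1+\cos(4\pi x_1/\varepsilon)\big)}{2W^3}+o(\varepsilon^{2\alpha}).$$
Multiply by $\chi$ and integrate the oscillating terms by parts. With $\zeta=\mathcal I(\chi/W)$, this gives, uniformly in $x$,
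$$\mathcal I(\chi/w)-\zeta=\tfrac12\varepsilon^{2\alpha}\,\mathcal I(\chi/w^3)+o(\varepsilon^{2\alpha}).\tag{18}$$

**The discrete identity.** Put $g_n=\chi u_n\partial_1p_n/W$. Summing (7) with this $\zeta$ gives
$$\int\zeta(\rho_{n_*}-\rho_0)=\int_0^{t_{n_*}}\!\!\!\int P(u^\tau)\chi'-\sum_{n\le n_*}\tau\int(w-W)g_n-\sum_{n\le n_*}R_n(\zeta).\tag{19}$$
By (8), the last sum is $O(\tau\varepsilon^{-2/i})=o(\varepsilon^{2\alpha})$.

For the other sum, use Proposition 6 and the product estimate
$$\|gh\|_{C^{1,\alpha}}\le C\big(\|g\|_\infty\|h\|_{C^{1,\alpha}}+\|h\|_\infty\|g\|_{C^{1,\alpha}}\big).$$
They give $\|g_n\|_\infty\le C$ and $\|g_n\|_{C^{1,\alpha}}\le C(\tau^{-1}+\varepsilon^{-2/i})$. We also have the Fourier coefficient bound
$$\Big|\int g\cos(2\pi x_1/\varepsilon)\Big|\le C\varepsilon^{1+\alpha}\|g\|_{C^{1,\alpha}}.$$
Therefore
$$\sum_{n\le n_*}\tau\Big|\int(w-W)g_n\Big|\le C\varepsilon^{1+2\alpha}(\tau^{-1}+\varepsilon^{-2/i})+C\varepsilon\le\frac CL\varepsilon^{2\alpha}+o(\varepsilon^{2\alpha}).$$

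**Conclusion.** Subtract (19) from (17) at $t=t_{n_*}$. Using (18) and $t_{n_*}\to t_*$, we find
$$\frac{c_*}2\varepsilon^{2\alpha}\le\Big|\int\zeta e_{n_*}\Big|+\Big|\int_0^{t_{n_*}}\!\!\!\int\Pi\chi'\Big|+\frac CL\varepsilon^{2\alpha}+o(\varepsilon^{2\alpha}).$$
Since $\|\zeta\|_{H^1}\le C$, the first two terms on the right are at most $C\operatorname{Err}(\tau)$. Choose $L$ so that $C/L\le c_*/4$. Then, along $\tau=L/N_i$,
$$\liminf_{i\to\infty}\ \tau^{-2\alpha}\operatorname{Err}(\tau)\ge\frac{c_*}{4CL^{2\alpha}}>0.\qquad∎$$
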